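# The Williams–Bjerknes model on quasi-transitive graphs: one threshold, the critical case, and amenability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Louidor, Tessler and Vandenberg-Rodes proved that the thresholds for local and complete survival of the Williams–Bjerknes (biased voter) model coincide on regular trees. They conjectured that there is no local survival at the threshold. We prove both statements on every quasi-transitive graph. Above the threshold, a surviving infection fills a linearly growing ball, with exponentially small error probability. The threshold equals 1 if and only if the graph is amenable. We also prove their conjecture that regular trees carry nontrivial invariant measures throughout the intermediate phase.

## 1. Introduction

Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph that is *quasi-transitive*: its automorphism group has finitely many orbits on $V$. Let $d$ be its maximal degree and $B(x,r)$ the closed ball of radius $r$ about $x$. Put
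$$\Delta f(x)=\sum_{z\sim x}(f(z)-f(x)),$$
and let $\Lambda$ be the bottom of the spectrum of $-\Delta$ on $\ell^2(V)$. The graph is *amenable* if $\inf|\partial A|/|A|=0$ over finite nonempty sets $A$. This is equivalent to $\Lambda=0$ [LP, Ch. 6].

In the Williams–Bjerknes model [WB] with parameter $\lambda\ge1$, an infected vertex infects each neighbour at rate $\lambda$, and a healthy vertex heals each neighbour at rate 1. Let $\xi^A_t$ be the infected set at time $t$, started from $A$. For finite $A$, the jump chain of $|\xi^A_t|$ is a gambler's-ruin walk, so
$$P(\xi_t^A\neq\emptyset\text{ for all }t)=1-\lambda^{-|A|}.\tag{1}$$

The infection *survives locally* if some vertex is infected at arbitrarily large times. It *survives completely* if every vertex is eventually infected forever. Let $\lambda_l\le\lambda_c$ be the thresholds for these events to have positive probability from a finite nonempty set.

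The dual process $\eta^A_t$ consists of coalescing particles. Each jumps to each neighbour at rate 1 and gives birth at each neighbour at rate $\lambda-1$. Write
$$\tau^A_y=\inf\{t\ge0:y\in\eta^A_t\}.$$
We abbreviate $\{x\}$ to $x$.

### Previous results

Bramson and Griffeath [BG] proved a shape theorem on Euclidean lattices for all $\lambda>1$, so $\lambda_c=1$ there. On the $d$-regular tree with $d\ge3$, one has $\lambda_l\ge d/(2\sqrt{d-1})>1$ [MS].

The main theorem of Louidor, Tessler and Vandenberg-Rodes [LTV] is that $\lambda_l=\lambda_c$ on regular trees. They also proved that above this value the times $\tau^x_y$ have superpolynomially decaying tails. They made two conjectures for regular trees:

1. There is no local survival at $\lambda=\lambda_l$.
2. For $1<\lambda\le\lambda_l$ there are extremal invariant measures other than $\delta_\emptyset$ and $\delta_V$.

Their proof of $\lambda_l=\lambda_c$ uses the independence of disjoint subtrees. They also give a submartingale argument for complete survival, which reaches all $\lambda>1$ only under subexponential volume growth.

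To my knowledge, both conjectures have remained open, and $\lambda_l=\lambda_c$ was not known for general transitive graphs. Later work of Xue [Xue] concerns product initial laws. For the contact process on regular trees, the analogues of the two conjectures are proved in [Zha, LS] and [DS], and the large-degree asymptotics of the threshold are found in [Fer].

### New results

**Theorem 1.** There is $\lambda_*\in[1+\Lambda/d,\;d-1]$ with the following properties.

**(a)** If $1\le\lambda\le\lambda_*$ and $A$ is finite, then almost surely $\xi^A$ does not survive locally.

**(b)** If $\lambda>\lambda_*$, there are $c,C>0$ such that for all $o,x,y\in V$ and $t\ge0$,
$$P\big(\xi^o_t\ne\emptyset,\text{ and }B(o,cs)\not\subset\xi^o_s\text{ for some }s\ge t\big)\le Ce^{-ct},\tag{2}$$
$$P(\tau^x_y>t)\le e^{C\operatorname{dist}(x,y)-ct}.\tag{3}$$

**(c)** $\lambda_*=1$ if and only if $G$ is amenable.

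In particular, $\lambda_l=\lambda_c=\lambda_*$ on every quasi-transitive graph. Part (a) includes the critical value, so it proves the first conjecture. The bounds in (b) strengthen [LTV] on regular trees as well. Part (c) covers amenable graphs of exponential growth, such as the Cayley graphs of the lamplighter group over $\mathbb Z$. No unimodularity is assumed.

**Corollary 2.** For every $\lambda\ge1$ and every finite initial set, each vertex almost surely changes state only finitely often, and local and complete survival coincide almost surely.

If $\lambda>\lambda_*$ and $A$ is any nonempty set, then $\xi^A$ survives completely with probability $1-\lambda^{-|A|}$ and dies out otherwise. Moreover, $\eta^A_t$ converges in law to the product measure of density $1-1/\lambda$.

The next theorem proves the second conjecture.

**Theorem 3.** On the $d$-regular tree with $d\geq 3$, the model has infinitely many extremal invariant measures for every $\lambda\in(1,\lambda_*]$.

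### Method

Call the dual *recurrent* if $\tau^x_y<\infty$ almost surely for all $x,y$. We prove four implications.

- Local survival implies recurrence (§2).
- Recurrence implies (3), and then (2), at every larger parameter (§§3–4).
- On a nonamenable graph, recurrence implies local survival at some smaller parameter (§5).
- On an amenable graph, the dual is recurrent for every $\lambda>1$ (§6).

The main new tool is the inequality of Proposition 5, which replaces the tree geometry.

Several ideas are borrowed. Deducing complete survival from dual hitting times is from [LTV]. The martingale in §3 is in the spirit of [Ald]. Section 5 combines the out-and-back idea of [SS] with the random-path second moment method of [CD, BPP]. Section 6 uses a linear system modelled on [Gri] and a weighting device from the theory of convolution tails [FK].

## 2. Preliminaries

Put $b=\lambda-1$. To each ordered pair $(x,z)$ of neighbours attach independent Poisson processes of *voter marks* (rate 1) and *selection marks* (rate $b$). We say these marks are *located at* $x$.

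- At a voter mark $(x,z)$, in $\xi$ the vertex $x$ adopts the state of $z$. In $\eta$, a particle at $x$ moves to $z$.
- At a selection mark $(x,z)$, in $\xi$ the vertex $x$ becomes infected if $z$ is infected. In $\eta$, a particle at $x$ gives birth at $z$.

Both processes are additive: $\xi^{A\cup A'}=\xi^A\cup\xi^{A'}$, and likewise for $\eta$. They are stochastically increasing in $\lambda$. From finite sets they are non-explosive Markov chains. The process $\eta^x$ contains a random walk with generator $\Delta$, and so never dies.

Let $\bar\xi^y$ be the *source process*. It starts from $\{y\}$ and ignores the marks located at $y$, so $y$ stays infected. Reading the marks backwards in time gives the standard dualities [LTV, §2.4]
$$P(\xi^A_t\cap A'\ne\emptyset)=P(\eta^{A'}_t\cap A\neq\emptyset),\qquad P(x\notin\bar\xi^y_t)=P(\tau^x_y>t).\tag{4}$$

Let $A^\flat$ be obtained from $A$ by keeping each point independently with probability $1-1/\lambda$. The thinning relation of Sudbury and Lloyd states that
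$$(\xi^A_t)^\flat\ \text{ has the same law as }\ \eta_t^{A^\flat}.\tag{5}$$
See [SL, Theorem 13] or [SSV, §3.7]. It comes from an identity between the generators on a single edge, and so holds on every graph of bounded degree.

Put $u_t(x,y)=P(y\in\eta^x_t)=P(x\in\xi^y_t)$. For $\lambda>1$, applying (5) with $A=\{y\}$ shows that $u_t$ is symmetric. Together with the Markov property and monotonicity, this gives
$$u_t(x,y)=u_t(y,x),\qquad u_{2t}(y,y)\ge u_t(x,y)^2.\tag{6}$$

Restarting the dual from $\{z\}$ at time $\tau^x_z$ gives
$$\begin{aligned}
E[\tau^x_y\wedge T]&\le E[\tau^x_z\wedge T]+E[\tau^z_y\wedge T],\\
P(\tau^x_y\le s+t)&\ge P(\tau^x_z\le s)\,P(\tau^z_y\le t).
\end{aligned}\tag{7}$$

An infected vertex infects any given vertex within unit time with positive probability. So, by Lévy's 0–1 law, on local survival every vertex is almost surely infected at arbitrarily large times. By the same observation and additivity, whether local survival has positive probability does not depend on the finite nonempty initial set. If it does, we say *the model survives locally at $\lambda$*. By Fatou's lemma, this holds whenever $\limsup_{t\to\infty}u_t(y,y)>0$ for some $y$.

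**Lemma 4.** If the model survives locally at $\lambda$, then $\lambda>1$ and the dual is recurrent at $\lambda$.

*Proof.* By (1), $\lambda>1$. By quasi-transitivity,
$$\theta:=\min_xP(\xi^x\text{ survives locally})>0.$$
Fix $y$, and put $g(A)=P(\tau^A_y<\infty)$ and $h(A)=E\,g(A^\flat)$. Since $Eg(\eta^A_t)\le g(A)$, relation (5) gives $Eh(\xi^A_t)\le h(A)$. Thus $h(\xi^x_t)$ is a bounded supermartingale.

It starts at $(1-1/\lambda)g(x)$ and is at least $1-1/\lambda$ whenever $y\in\xi^x_t$. Optional stopping gives
$$g(x)\ge P(y\in\xi^x_t\text{ for some }t)\ge\theta\qquad\text{for all }x.$$
As the dual never dies, $P(\tau^x_y<\infty\mid\mathcal F_t)\ge\theta$ for all $t$. Lévy's 0–1 law gives $\tau^x_y<\infty$ almost surely. ∎

## 3. From recurrence to exponential tails

Define
$$m_\lambda(T)=\max_{x\sim y}E_\lambda[\tau^x_y\wedge T],\qquad n_\lambda(T)=1+d\,m_\lambda(T).$$
The following inequality turns a first moment at $\lambda$ into an exponential moment at any larger parameter.

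**Proposition 5.** Let $1<\lambda<\lambda'$ and $T>0$, and suppose
$$0<\alpha\le\frac{(\lambda-1)\log(\lambda'/\lambda)}{2\,n_\lambda(T)}.$$
Then for all $x,y\in V$,
$$E_{\lambda'}\big[e^{\alpha(\tau^x_y\wedge T)}\big]\le\exp\big(\alpha E_\lambda[\tau^x_y\wedge T]\big).$$

*Proof.* Fix $y$. For finite nonempty $A$ and $0\le t\le T$, let $f_t(A)=E_\lambda[\tau^A_y\wedge t]$. Write $A+z=A\cup\{z\}$ and $A^{x\to z}=(A\setminus\{x\})\cup\{z\}$. The generator of the dual is
$$\mathcal L_\lambda f(A)=\sum_{x\in A}\sum_{z\sim x}\Big[f(A^{x\to z})-f(A)+(\lambda-1)\big(f(A+z)-f(A)\big)\Big].$$
For $y\notin A$, integrating the backward equation for $P_\lambda(\tau^A_y>t)$ gives
$$\mathcal L_\lambda f_t(A)=P_\lambda(\tau^A_y>t)-1=\partial_tf_t(A)-1\in[-1,0].\tag{8}$$

*Step 1: bounded increments.* Put $J=n_\lambda(T)/(\lambda-1)$. We claim that
$$0\le f_t(A)-f_t(A+z)\le J\quad\text{whenever $z$ has a neighbour }x\in A.\tag{9}$$
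The lower bound is monotonicity. By additivity,
$$\begin{aligned}
f_t(A)-f_t(A+z)&=\int_0^tP_\lambda(\tau^z_y\le s<\tau^A_y)\,ds\\
&\le\int_0^tP_\lambda(\tau^z_y\le s<\tau^x_y)\,ds=f_t(x)-f_t(\{x,z\}).
\end{aligned}$$
The last expression vanishes if $x=y$. If $x\ne y$, then (8) with $A=\{x\}$, followed by (7), gives
$$(\lambda-1)\sum_{z\sim x}\big[f_t(x)-f_t(\{x,z\})\big]\le1+\sum_{z\sim x}\big[f_t(z)-f_t(x)\big]\le n_\lambda(T).$$
Each term on the left is nonnegative, so (9) follows.

*Step 2: comparison of generators.* Let $y\notin A$ and $f=f_t$. For $x\in A$ and $z\sim x$, put
$$g_{xz}=f(A)-f(A+z),\qquad \ell_{xz}=f(A^{x\to z})-f(A+z).$$
Since $A^{x\to z}+x=A+z$, both numbers lie in $[0,J]$ by (9). With sums taken over these pairs,
$$\mathcal L_\lambda f(A)=\sum(\ell_{xz}-\lambda g_{xz}).$$

For $u,v\ge0$ we have
$$e^{u-v}-1\le(e^u-1)-(1-e^{-v}),\qquad e^u-1\le ue^u,\qquad 1-e^{-v}\ge ve^{-v}.$$
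The assumption on $\alpha$ says that $\lambda'e^{-\alpha J}\ge\lambda e^{\alpha J}$. Therefore
$$\begin{aligned}
e^{-\alpha f(A)}\mathcal L_{\lambda'}e^{\alpha f}(A)
&=\sum\Big[e^{\alpha(\ell_{xz}-g_{xz})}-1-(\lambda'-1)(1-e^{-\alpha g_{xz}})\Big]\\
&\le\alpha\sum\big[e^{\alpha J}\ell_{xz}-\lambda'e^{-\alpha J}g_{xz}\big]\\
&\le\alpha e^{\alpha J}\mathcal L_\lambda f(A)\\
&\le\alpha\,\mathcal L_\lambda f(A).
\end{aligned}$$
The last step uses $\mathcal L_\lambda f(A)\le0$.

*Step 3: a supermartingale.* Let $\Phi(s,A)=\exp(\alpha s+\alpha f_{T-s}(A))$ for $0\le s\le T$. By Step 2 and (8),
$$(\partial_s+\mathcal L_{\lambda'})\Phi(s,A)\le0\qquad\text{when }y\notin A.$$
With $\tau=\tau^x_y$, the process $\Phi(s\wedge\tau,\eta^x_{s\wedge\tau})$ is therefore a local supermartingale under $P_{\lambda'}$. It is bounded, so it is a supermartingale. Its initial value is $e^{\alpha f_T(x)}$, and its value at time $T$ is $e^{\alpha(\tau\wedge T)}$. ∎

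**Proposition 6.** If the dual is recurrent at $\lambda_0$ and $\lambda>\lambda_0$, then there are $\alpha,m\in(0,\infty)$ such that
$$P_\lambda(\tau^x_y>t)\le e^{\alpha(m\operatorname{dist}(x,y)-t)}\quad\text{for all }x,y,t.\tag{10}$$

*Proof.* By monotonicity we may assume $\lambda_0>1$. Write $\lambda=\lambda_0e^{6\delta}$ and put $\kappa=\min\{1,(\lambda_0-1)\delta/2\}$.

Let $\mu\ge\lambda_0$, $0<h\le1$ and $\mu'=\mu e^{h\delta}$. Proposition 5 applies to the pair $\mu<\mu'$ with $\alpha=\kappa h/n_\mu(T)$. Since $\alpha m_\mu(T)\le1$, Markov's inequality gives
$$\max_{x\sim y}P_{\mu'}(\tau^x_y\ge T)\le\exp\Big(1-\frac{\kappa hT}{n_\mu(T)}\Big).\tag{11}$$
Now use $\tau\wedge4T\le\tau\wedge T+3T\mathbf 1_{\{\tau\ge T\}}$, monotonicity in the parameter, and $e^{1-u}\le6/u^2$. With $\varepsilon=n_\mu(T)/T$, we get
$$\frac{n_{\mu'}(4T)}{4T}\le\frac\varepsilon4+\frac{6d\,\varepsilon^2}{\kappa^2h^2}.\tag{12}$$

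Let $\bar\varepsilon=\kappa^2/(24d)$. There are finitely many orbits of directed edges, so recurrence gives $n_{\lambda_0}(T)/T\to0$. Choose $T_0$ with $n_{\lambda_0}(T_0)\le\bar\varepsilon T_0$, and set
$$T_k=4^kT_0,\qquad h_k=2^{-k/2},\qquad\mu_0=\lambda_0,\qquad\mu_{k+1}=\mu_ke^{h_k\delta}.$$
If $n_{\mu_k}(T_k)/T_k\le\bar\varepsilon2^{-k}$, then each term on the right of (12) is at most $\bar\varepsilon2^{-k}/4$. By induction, $n_{\mu_k}(T_k)/T_k\le\bar\varepsilon2^{-k}$ for every $k$.

Since $\sum_k h_k<4$, it follows that $n_\mu(T)=O(\sqrt T)$ at $\mu=\lambda_0e^{4\delta}$. Apply (11) with this $\mu$ and $h=1$. The resulting tail bound is integrable, so
$$m:=\max_{x\sim y}E_{\lambda_0e^{5\delta}}[\tau^x_y]<\infty.$$

Finally, apply Proposition 5 to the pair $\lambda_0e^{5\delta}<\lambda$ with $\alpha=\kappa/(1+dm)$, and let $T\to\infty$. By (7),
$$E_\lambda e^{\alpha\tau^x_y}\le e^{\alpha m\operatorname{dist}(x,y)},$$
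which implies (10). ∎

## 4. Linear growth of the fully infected ball

**Proposition 7.** The bound (10) implies (2).

*Proof. Step 1: the source process.* A healthy vertex stays healthy for one unit of time with probability at least $e^{-\lambda d}$. By the strong Markov property and (4), for integers $n\ge1$,
$$P(x\notin\bar\xi^y_s\text{ for some }s\in[n-1,n])\le e^{\lambda d}P(\tau^x_y>n).$$
For $v>0$, let $D_t(y)$ be the event that $B(y,vs)\not\subset\bar\xi^y_s$ for some $s\ge t$. Since $|B(y,r)|\le(d+1)^r$, we can fix $v$ so small that
$$P(D_t(y))\le e^{\lambda d}\sum_{n\ge t}(d+1)^{vn}e^{\alpha(mv-1)n}\le Ce^{-\alpha t/2}.\tag{13}$$

*Step 2: a vertex may stay infected forever.* Let $H_y=\inf\{t:y\notin\xi^y_t\}$. Before time $H_y$, the processes $\xi^y$ and $\bar\xi^y$ agree. The time $H_y$ is that of the first voter mark $(y,z)$ occurring while $z\notin\bar\xi^y$.

The source process does not use marks located at $y$. Hence, conditionally on $\bar\xi^y$, such marks form a Poisson process of intensity
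$$I(t)=\#\{z\sim y:z\notin\bar\xi^y_t\}.$$
By (4) and (10), $EI(t)\le de^{\alpha(m-t)}$. Jensen's inequality gives
$$P(H_y=\infty)=E\,e^{-\int_0^\infty I(t)\,dt}\ge\beta:=\exp(-de^{\alpha m}/\alpha)>0.$$
On $[0,\infty)$, the law of $H_y$ has density at most $EI(t)$. So there is $\gamma>0$ such that, for all $y$,
$$E[e^{\gamma H_y};H_y<\infty]\le1-\beta/2.$$

*Step 3: restarting.* Put $S_0=0$ and $x_0=o$. Given $S_k<\infty$ and $x_k$, let $S_{k+1}-S_k$ be the time $H_{x_k}$ computed from the marks after $S_k$. If $S_{k+1}<\infty$, let $x_{k+1}$ be the first vertex of $\xi^o_{S_{k+1}}$ in a fixed enumeration of $V$, or $o$ if that set is empty.

By the strong Markov property,
$$E[e^{\gamma S_k};S_k<\infty]\le(1-\beta/2)^k.$$
Thus $K=\max\{k:S_k<\infty\}$ is almost surely finite, and both $Ee^{\gamma S_K}$ and $\sum_kP(S_k<\infty)$ are at most $2/\beta$.

Fix $t>0$ and let $\epsilon=\min\{1/2,\,v/(8e\lambda d)\}$. Consider three events.

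1. $S_K>\epsilon t$. This has probability at most $(2/\beta)e^{-\gamma\epsilon t}$.
2. For some $k$ with $S_k<\infty$, the event $D_{t/2}(x_k)$ occurs for the marks after $S_k$. By (13), this has probability at most $(2/\beta)Ce^{-\alpha t/4}$.
3. The process $\xi^o$ leaves $B(o,vt/4)$ by time $\epsilon t$. This requires $n=\lceil vt/4\rceil$ marks at increasing times along a path from $o$. Its probability is at most $(\lambda d\epsilon t)^n/n!\le2^{-vt/4}$.

Suppose none of them occurs and $\xi^o_t\ne\emptyset$. Then $x_K\in\xi^o_{S_K}\subset B(o,vt/4)$. Since $S_{K+1}=\infty$, from time $S_K$ onwards $\xi^o$ contains the source process started at $(x_K,S_K)$. For $s\ge t$ we have $s-S_K\ge s/2$, so
$$\xi^o_s\supset B(x_K,vs/2)\supset B(o,vs/4).$$
This proves (2). ∎

## 5. Nonamenable graphs: lowering the parameter

**Proposition 8.** If $G$ is nonamenable and the dual is recurrent at $\lambda>1$, then the model survives locally at some $\lambda'\in(1,\lambda)$.

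*Proof.* Let $O$ be the orbit of a vertex $o$ under $\operatorname{Aut}(G)$.

*Step 1: a walk that the dual can follow.* We find $t>0$, $\theta\in(0,1)$, and a symmetric, automorphism-invariant, finite-range Markov kernel $Q$ on $O$ such that
$$\|Q\|<\theta,\qquad u_t(x,y)\ge2\theta\ \text{ whenever }Q(x,y)>0.\tag{14}$$
Here $\|\cdot\|$ is the operator norm on $\ell^2(O)$.

Choose $D$ such that every vertex is within distance $D$ of $O$. Join distinct points of $O$ whose distance is at most $2D+1$. The resulting graph is connected, transitive and quasi-isometric to $G$, hence nonamenable. Its simple random walk kernel $\Pi$ is symmetric and has norm $\rho<1$ [LP, Ch. 6].

Fix $r\in(\rho,1)$. By recurrence, there is an integer $S\ge1$ such that $P_\lambda(\tau^x_y\le S)\ge r$ whenever $\Pi(x,y)>0$. By (7), for every integer $L\ge1$,
$$P_\lambda(\tau^x_y\le LS)\ge r^L\quad\text{whenever }\Pi^L(x,y)>0.$$
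A particle stays in place for one unit of time with probability at least $e^{-d}$. So, for these pairs,
$$\sum_{t=1}^{LS}u_t(x,y)\ge e^{-d}r^L.$$

Put $\theta=e^{-d}r^L/(2LS)$, and take $L$ so large that $LS\rho^L<\theta$. The numbers
$$\sigma_t=\sum_y\Pi^L(x,y)\mathbf 1\{u_t(x,y)\ge2\theta\}$$
do not depend on $x\in O$, and $\sum_{t=1}^{LS}\sigma_t\ge1$. Choose $t$ with $\sigma_t\ge1/(LS)$ and define
$$Q(x,y)=\sigma_t^{-1}\,\Pi^L(x,y)\,\mathbf 1\{u_t(x,y)\ge2\theta\}.$$
This kernel is symmetric by (6). Since $0\le Q\le LS\,\Pi^L$ entrywise, $\|Q\|\le LS\rho^L<\theta$. This proves (14).

*Step 2: localisation.* Let $F(x,y)$ be the event that $y\in\eta^x_t$ and that $\eta^x_s\subset B(x,R)$ for all $s\le t$. The pairs with $Q(x,y)>0$ form finitely many orbits. So, for $R$ large, $P_\lambda(F(x,y))>\theta$ for all these pairs.

The event $F(x,y)$ depends only on the marks located in $B(x,R)$ during $[0,t]$. Its probability is therefore continuous in $\lambda$. Choose $\lambda'\in(1,\lambda)$ such that
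$$P_{\lambda'}(F(x,y))>\theta\quad\text{whenever }Q(x,y)>0.$$
From now on we work at $\lambda'$.

*Step 3: a second moment over closed paths.* Let $F_i(x,y)$ be $F(x,y)$ shifted to the time interval $[it,(i+1)t]$. For $Q(x,y)>0$, put
$$W_i(x,y)=\frac{\mathbf 1_{F_i(x,y)}}{P(F_i(x,y))}.$$
These variables have mean 1, and are independent for different $i$. The expectation $E[W_i(x,y)W_i(x',y')]$ is always at most $1/\theta$. It equals 1 if $\operatorname{dist}(x,x')>2R$.

Let $X$ be a Markov chain with kernel $Q$ started at $o$, independent of the marks. Fix $n\ge1$ and let $Y_i=X_{\min(i,2n-i)}$ for $0\le i\le2n$. This path goes out for $n$ steps and then retraces them. Averaging over $X$ only, define
$$Z=\mathbf E_X\prod_{i=0}^{2n-1}W_i(Y_i,Y_{i+1}).$$
Then $EZ=1$, and $Z>0$ implies $o\in\eta^o_{2nt}$.

Let $X'$ be an independent copy of $X$, with corresponding path $Y'$. Put
$$N=\max\{j\le n:\operatorname{dist}(X_j,X'_j)\le2R\}.$$
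At most $2N+1$ indices $i<2n$ satisfy $\operatorname{dist}(Y_i,Y'_i)\le2R$. Hence $EZ^2\le\mathbf E\,\theta^{-2N-1}$. Also,
$$\begin{aligned}
\mathbf P(N=j)&\le\sum_{\operatorname{dist}(x,x')\le2R}Q^j(o,x)Q^j(o,x')\\
&\le(d+1)^{2R}\sum_xQ^j(o,x)^2\le(d+1)^{2R}\|Q\|^{2j}.
\end{aligned}$$
By (14),
$$EZ^2\le\frac{(d+1)^{2R}}{\theta}\sum_{j\ge0}\Big(\frac{\|Q\|}{\theta}\Big)^{2j}=:M<\infty.$$
The constant $M$ does not depend on $n$. By Cauchy–Schwarz, $u_{2nt}(o,o)\ge P(Z>0)\ge1/M$ for all $n$. So the model survives locally at $\lambda'$. ∎

## 6. Amenable graphs

**Proposition 9.** If $G$ is amenable, the dual is recurrent for every $\lambda>1$.

*Proof.* If the random walk with generator $\Delta$ is recurrent, then so is the dual. Otherwise, by quasi-transitivity,
$$\mathsf g:=\max_y\int_0^\infty e^{2t\Delta}(y,y)\,dt<\infty.$$
In this case we prove local survival, which suffices by Lemma 4.

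Recall that $b=\lambda-1>0$. Fix $a>0$ so small that
$$\epsilon:=1-\frac1{1+ab}-2a^2bd\,\mathsf g>0.$$
Define
$$p_t=e^{(1+ab)t\Delta},\qquad\pi_y(t)=p_{2t}(y,y)=\sum_xp_t(x,y)^2.$$
Then $\int_0^\infty\pi_y\le\mathsf g$. The exponential decay rate of $e^{t\Delta}(y,y)$ is $\Lambda=0$, so
$$\int_0^\infty e^{\theta t}\pi_y(t)\,dt=\infty\quad\text{for every }\theta>0.\tag{15}$$

*Step 1: weights on the dual.* Define $\zeta^v_t:V\to[0,\infty)$ by $\zeta^v_0=\mathbf 1_{\{v\}}$ and the following rules.

- At a voter mark $(x,z)$, add $\zeta(x)$ to $\zeta(z)$ and then set $\zeta(x)=0$.
- At a selection mark $(x,z)$, add $a\zeta(x)$ to $\zeta(z)$.
- Between marks, $\zeta(x)$ decays exponentially at rate $ab\deg(x)$.

The support of $\zeta^v_t$ is exactly $\eta^v_t$.

Write $|\zeta|=\sum_x\zeta(x)$. The drift of $|\zeta|^2$ is at most $C_0|\zeta|^2$, where $C_0=bd(2a+a^2)$. Hence $E|\zeta^v_t|^2\le e^{C_0t}$, and the same bound holds for the process stopped at any stopping time.

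For a function $\phi$ on $V$, the drift of $\sum_x\zeta(x)\phi(x)$ is $(1+ab)\sum_x\zeta(x)\Delta\phi(x)$. Thus
$$M_s=\sum_x\zeta^v_s(x)\,p_{t-s}(x,y),\qquad 0\le s\le t,$$
is a square-integrable martingale. In particular, $E\zeta^v_t(y)=p_t(v,y)$.

At a voter mark $(x,z)$, $M$ jumps by $\zeta^v_{s-}(x)\,[p_{t-s}(z,y)-p_{t-s}(x,y)]$. At a selection mark $(x,z)$, it jumps by $a\zeta^v_{s-}(x)\,p_{t-s}(z,y)$. Taking the expectation of its quadratic variation, we find that $q_t(v,y):=E[\zeta^v_t(y)^2]$ satisfies
$$q_t(v,y)=p_t(v,y)^2+\int_0^t\sum_xq_s(v,x)K_{t-s}(x,y)\,ds,\tag{16}$$
where
$$K_r(x,y)=\sum_{z\sim x}\Big[(p_r(z,y)-p_r(x,y))^2+a^2b\,p_r(z,y)^2\Big].$$
The identity $\sum_x\sum_{z\sim x}(\phi(z)-\phi(x))^2=-2\langle\phi,\Delta\phi\rangle$ gives
$$k_y(r):=\sum_xK_r(x,y)\le-\frac{\pi_y'(r)}{1+ab}+a^2bd\,\pi_y(r).\tag{17}$$

The functions $k_y$ are uniformly bounded, and $q_t\le e^{C_0t}$. So the remainder after $j$ iterations of (16) is at most $e^{C_0t}(Ct)^j/j!$, which tends to 0. Summing the resulting nonnegative series over $v$ gives
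$$\sum_vq_t(v,y)=\sum_{j\ge0}\pi^{(j)}_y(t),\tag{18}$$
where
$$\pi^{(0)}_y=\pi_y,\qquad\pi^{(j+1)}_y(t)=\int_0^t\sum_x\pi^{(j)}_x(s)K_{t-s}(x,y)\,ds.$$

*Step 2: a weight that detects large times.* Fix any $t_0>0$. Choose $\theta>0$ with $\theta\le\epsilon/(4\mathsf g)$ and $e^{\theta t_0}\le3/2$. For $N\ge0$, put $w(t)=e^{\theta\min(t,N)}$.

The quantity $\max_x\int_0^\infty w\pi_x$ is a maximum over finitely many orbits, so it is continuous in $N$. It is at most $\mathsf g$ at $N=0$, and tends to infinity with $N$ by (15). Choose $N$ so that it equals $2\mathsf g$, and let $y$ attain the maximum. Then
$$\int_{t_0}^\infty w\pi_y\ge2\mathsf g-\tfrac32\mathsf g=\tfrac12\mathsf g.\tag{19}$$

For every $x$, integration by parts gives
$$\int_0^\infty w\,(-\pi_x')\le1+\theta\int_0^\infty w\pi_x\le1+2\theta\mathsf g.$$
So, by (17),
$$\int_0^\infty wk_x\le\frac{1+2\theta\mathsf g}{1+ab}+2a^2bd\,\mathsf g\le1-\frac\epsilon2.$$
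Since $w(s+r)\le w(s)w(r)$, induction gives
$$\sup_x\int_0^\infty w\pi^{(j)}_x\le2\mathsf g\,(1-\epsilon/2)^j.$$
Combining this with (18) and (19),
$$\int_{t_0}^\infty w(t)\sum_vq_t(v,y)\,dt\le\frac{4\mathsf g}\epsilon\le\frac8\epsilon\int_{t_0}^\infty w(t)\sum_vp_t(v,y)^2\,dt.$$
Hence there are $t\ge t_0$ and $v\in V$ with $q_t(v,y)\le(8/\epsilon)\,p_t(v,y)^2$.

*Step 3: conclusion.* By Cauchy–Schwarz,
$$u_t(v,y)=P(\zeta^v_t(y)>0)\ge\frac{p_t(v,y)^2}{q_t(v,y)}\ge\frac\epsilon8.$$
By (6), $u_{2t}(y,y)\ge(\epsilon/8)^2$. The constant $\epsilon$ does not depend on $t_0$, and there are finitely many orbits. So $\limsup_{t\to\infty}u_t(y,y)>0$ for some $y$, and the model survives locally. ∎

## 7. Proofs of the main results

### Proof of Theorem 1

Define
$$\lambda_*=\inf\{\lambda\ge1:\text{the dual is recurrent at }\lambda\}.$$

*Upper bound.* Before time $\tau^x_y$, consider a particle of $\eta^x_t$ nearest to $y$. It jumps or gives birth one step closer to $y$ at rate at least $\lambda$. The distance from $\eta^x_t$ to $y$ can increase only if this particle jumps to another neighbour. That happens at rate at most $d-1$ and increases the distance by at most 1.

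So the distance has drift at most $d-1-\lambda$. For $\lambda>d-1$, optional stopping gives
$$E\tau^x_y\le\frac{\operatorname{dist}(x,y)}{\lambda-d+1}.$$
Hence $\lambda_*\le d-1$.

*Part (b).* This follows from Propositions 6 and 7. By (1) and (2), the model survives locally for every $\lambda>\lambda_*$.

*Lower bound.* Let $\mathsf A$ be the adjacency operator and $\phi_t(y)=P(y\in\xi^o_t)$. Then
$$\partial_t\phi_t(y)=\Delta\phi_t(y)+b\sum_{z\sim y}P(z\in\xi^o_t,\ y\notin\xi^o_t)\le(\Delta+b\mathsf A)\phi_t(y).$$
The semigroup $e^{t(\Delta+b\mathsf A)}$ has nonnegative entries, so
$$\phi_t(o)\le e^{t(\Delta+b\mathsf A)}(o,o)\le e^{(bd-\Lambda)t}.$$
The probability that $o$ is infected at some time in $[n-1,n]$ is at most $e^d\phi_n(o)$. If $bd<\Lambda$, the Borel–Cantelli lemma excludes local survival. Therefore $\lambda_*\ge1+\Lambda/d$.

*Part (c).* If $G$ is nonamenable, then $\Lambda>0$, so $\lambda_*>1$. If $G$ is amenable, Proposition 9 gives $\lambda_*=1$.

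*Part (a).* We first show that
$$\text{the dual is not recurrent at any }\lambda\in(1,\lambda_*].\tag{20}$$
Suppose it were recurrent at such a $\lambda$. By (c), $G$ is nonamenable. Proposition 8 gives local survival at some $\lambda'<\lambda\le\lambda_*$. Lemma 4 then gives recurrence at $\lambda'$, contradicting the definition of $\lambda_*$.

Part (a) follows from (20) and Lemma 4. ∎

### Proof of Corollary 2

For $\lambda\le\lambda_*$, use Theorem 1(a).

Let $\lambda>\lambda_*$. Letting $t\to\infty$ in (2) shows that $\xi^o$ almost surely either dies out or survives completely. By additivity, the same holds for every finite $A$, with probabilities given by (1). For infinite $A$, monotonicity gives complete survival with probability 1.

Finally, for nonempty $A$ and finite $A'$, duality gives
$$P(\eta^A_t\cap A'=\emptyset)=P(\xi^{A'}_t\cap A=\emptyset)\longrightarrow\lambda^{-|A'|}.$$
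This identifies the limit law of $\eta^A_t$. ∎

### Proof of Theorem 3

Let $g(n)=P(\tau^x_y<\infty)$ for vertices at distance $n$. On a tree, the dual must visit every vertex between $x$ and $y$ before reaching $y$, so $g$ is nonincreasing. If $\inf_n g(n)>0$, Lévy's 0–1 law would give recurrence as in Lemma 4, contradicting (20). Hence $g(n)\to0$.

A *branch* $W$ with root $w$ is the component containing $w$ after one edge at $w$ is deleted. Let $\mu_W$ be a subsequential weak limit, as $T\to\infty$, of
$$\frac1T\int_0^TP(\xi^W_t\in\cdot)\,dt.$$
It is invariant because the process is Feller on a compact space [Lig, Ch. I].

Put $\varphi_W(x)=\mu_W(x\text{ is infected})$. By (4),
$$\begin{aligned}
\varphi_W(x)&\le g(\operatorname{dist}(x,w))&&\text{for }x\notin W,\\
\varphi_W(x)&\ge1-(d-1)^{-\operatorname{dist}(x,w)}&&\text{for }x\in W.
\end{aligned}$$
The first bound holds because the dual can enter $W$ only through $w$. The second holds because the dual contains a simple random walk, which hits $w$ with probability $(d-1)^{-\operatorname{dist}(x,w)}$.

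Choose pairwise disjoint branches $W_1,W_2,\dots$. As $x\to\infty$ inside $W_j$, we have $\varphi_{W_i}(x)\to\mathbf 1_{\{i=j\}}$. So the measures $\mu_{W_i}$ are linearly independent, and the compact convex set of invariant measures is infinite-dimensional. By the Krein–Milman theorem, it has infinitely many extreme points. ∎
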